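# Determining the mass, spin and inclination of light primordial black holes with Hawking radiation: all masses, spins and lines of sight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the photon spectrum received from an evaporating Kerr primordial black hole (PBH), including primary and secondary emission, uniquely determines its mass, its spin $0\le\tilde a<1$, its distance and, if it rotates, its inclination $|\cos\theta|$. The inversion is explicit and needs no knowledge of the secondary yields. It covers the cases that existing methods leave open, namely the pion-contaminated mass range, small and intermediate spins, and nearly polar lines of sight. We deduce that a spectral fit recovers these parameters in any energy band and with any Gaussian energy resolution. We also show that detecting a small spin takes of order $\tilde a^{-4}$ photons without polarimetry, but only of order $\tilde a^{-2}$ with circular polarimetry, for which neutral pions give no signal.

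## 1 Introduction

A PBH lighter than about $10^{12}$ kg has been strongly affected by Hawking emission [1]. If it emits only Standard Model particles and gravitons, it loses angular momentum much faster than mass [2, 3]. Scalar emission can instead sustain a finite spin [4], and Calzà, March-Russell and Rosa showed that the light fields of the string axiverse would leave such PBHs with $\tilde a=J/M^2\sim0.1$–$0.5$ [5]. The spin of a nearby PBH would thus probe the particle spectrum.

Calzà and Rosa have proposed two distance-independent ways of measuring it. The first [6] uses the energies of a valley and a peak in the angle-integrated photon spectrum, for $\tilde a\le0.5$. It reaches $\tilde a\gtrsim0.2$ with an energy resolution of a few to ten percent. For $M=2.5\times10^{10}$–$5\times10^{11}$ kg it gives only bounds, because pion decays hide the valley. The second [7] uses the dipole and quadrupole peaks and also yields the inclination $\theta$. It requires $\tilde a\gtrsim0.6$, percent-level resolution and a line of sight away from the poles.

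Perez-Gonzalez [8] stressed that an observer samples a single direction of an anisotropic flux. He studied numerically how photons and neutrinos constrain the spin, and noted that photon polarization would identify the hemisphere facing the Earth. The helicity dependence of the emission is known [9] and has been suggested as a spin diagnostic at colliders [10]. Related inverse problems have been studied for the Hawking spectra of spherical black holes [11] and for the Kerr shadow [12]. To our knowledge, it has not been established whether one line-of-sight spectrum can always separate spin from inclination and from secondary emission.

Here we settle this question in the emission model of Refs. [6–8], which consists of free-field Hawking radiation followed by flat-space decays and final state radiation (FSR). We obtain three results.

**(A)** For every mass, every $0\le\tilde a<1$ and every $\theta$, the total unpolarized spectrum determines $M$, $\tilde a$, $\tilde a|\cos\theta|$ and the distance $d$. This holds even if the secondary yields are unknown.

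**(B)** Given a smooth model of the secondary emission, a fit to $N$ photons in any band, with any Gaussian resolution, recovers $(M,\tilde a^2,\tilde a^2\cos^2\theta,d)$ with errors $O(N^{-1/2})$.

**(C)** Detecting a small spin takes $N\sim\tilde a^{-4}$ photons if helicity is not measured. It takes $N\sim\tilde a^{-2}$ if helicity is measured and $\cos\theta\neq0$.

The proofs rest on logarithmic terms in the primary spectrum that secondary photons cannot imitate. These terms come from the renormalized angular momentum of Mano, Suzuki and Takasugi [13]. They are far too small to be read off from data, and we use them only to show that a fit has no degeneracies.

Section 2 defines the two components of the spectrum, and Section 3 derives the logarithmic terms. Section 4 proves (A)–(C), and Section 5 discusses their scope. We use Planck units.

## 2 Computing the Hawking spectrum

We consider the instantaneous spectrum of a PBH at rest. We write $a=\tilde aM$, $\kappa=\sqrt{1-\tilde a^2}$, $r_+=M(1+\kappa)$ and $u=\cos\theta$.

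### 2.1 Primary spectrum

The flux of primary photons of energy $\omega$ and helicity $\pm1$ is [9, 10]

$$
F_\pm=\frac1{2\pi d^2}\sum_{l\ge1,\,|m|\le l}n_{lm}\,S_{lm}^2(\pm u),\qquad n_{lm}=\frac{\Gamma_{lm}}{e^{(\omega-m\Omega)/T_H}-1},\tag{2.1}
$$

with $\Omega=\tilde a/2r_+$ and $T_H=\kappa/4\pi r_+$. The primary intensity is $I_P=F_++F_-$, and the net helicity flux is $V=F_+-F_-$. The spheroidal harmonics have unit norm on the sphere. With $c=a\omega$, they solve

$$
[(1-u^2)S']'+\Big[c^2(u^2-1)+2c(u+m)-\frac{(m-u)^2}{1-u^2}-1+\lambda\Big]S=0 .\tag{2.2}
$$

We use the known eigenvalue expansions [16]

$$
\lambda=l(l+1)-2mc\Big[1+\frac1{l(l+1)}\Big]+O(c^2),\tag{2.3}
$$

$$
\lambda|_{l=1}=2-3mc+\tfrac3{20}(4-m^2)c^2-\tfrac1{40}m(4-m^2)c^3+O(c^4).\tag{2.4}
$$

Substitution in Eq. (2.2) gives the dipole harmonics,

$$
S_{1m}^2=\frac{3s_m}{16\pi}\Big[1+c\Big(u-\frac m2\Big)+O(c^2)\Big],\qquad s_{\pm1}=(1\pm u)^2,\quad s_0=2(1-u^2).\tag{2.5}
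$$

Let $\Delta=r^2-2Mr+a^2$, $K=(r^2+a^2)\omega-am$ and $K_+=K(r_+)$. Writing the spin $+1$ Teukolsky function [14] as $\Delta^{-1}\chi\exp(-i\int K\,dr/\Delta)$, the radial equation becomes

$$
\Delta\chi''-2iK\chi'+(2i\omega r-\lambda)\chi=0 .\tag{2.6}
$$

The ingoing solution is regular at $r_+$ and behaves as $\chi\simeq Yr$ at infinity. The Teukolsky–Press fluxes [14] give

$$
\Gamma_{lm}=\frac{\omega|\chi(r_+)|^2}{K_+|Y|^2}=\frac{4\omega K_+}{\lambda^2+4\omega^2r_+^2}\,\frac{|\chi'(r_+)|^2}{|Y|^2},\tag{2.7}
$$

where the second form uses Eq. (2.6) at the horizon. Mode stability on the real axis [15] ensures that $Y\ne0$ for $\omega>0$.

### 2.2 Secondary spectrum

We need only one property of the secondary flux $I_S$ along the line of sight:

$$
\omega I_S(\omega)=\text{polynomial in }\omega+O(\omega^9),\qquad\omega\to0 .\tag{2.8}
$$

In the emission model, each secondary photon comes from a parent of mass $m_i>0$ whose distribution falls faster than any power of its energy $E$. The parent may be emitted directly or formed in a decay or in hadronization. There are three kinds of contribution.

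*Collinear FSR.* The yield is proportional to $E^{-1}P(x)\{\ln[4E^2(1-x)/m_i^2]-1\}$, where $x=\omega/E$ and $xP(x)$ is a polynomial [17]. For $\omega<m_i/2$ we have $x<1/2$. Expanding $\ln(1-x)$ under the integral over $E$ gives Eq. (2.8).

*Continuous decay spectra.* Write the rest-frame spectrum as $h(\omega_*,\hat n_*)/\omega_*$. For tree-level radiative decays, such as those of $\mu^\pm$ and $\pi^\pm$, $h$ is bounded and smooth at $\omega_*=0$. A boost gives $h(\mathcal D\omega,\hat n_*)/(\mathcal D^2\omega)$. Here $\hat n_*$ and the Doppler factor $\mathcal D$ do not depend on $\omega$, and $\mathcal D^{\pm1}\le2E/m_i$. All moments of $E$ are finite, so Taylor's theorem gives Eq. (2.8).

*Lines, such as $\pi^0\to\gamma\gamma$.* A line of rest-frame energy $\omega_0$ contributes at energy $\omega$ only if $E\ge m_i\omega_0/2\omega$. Its flux therefore vanishes faster than any power of $\omega$.

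Thus Eq. (2.8) holds whatever the abundances, anisotropies and polarizations of the parents. The argument also applies to each photon helicity separately.

## 3 Results for the Hawking spectrum

In Sections 3.1–3.4 we set $2M=1$ and define

$$
z=r-r_+,\qquad L=\ln\omega,\qquad \tau=\frac{\omega-m\tilde a}{\kappa}.
$$

Then $K_+=\kappa(\omega+\tau)/2$ and $(\omega-m\Omega)/T_H=2\pi(\omega+\tau)$.

### 3.1 Low-energy form of each mode

The operator in Eq. (2.6) maps $z^p$ to $U(p)z^{p+1}+D(p)z^p+B(p)z^{p-1}$, with

$$
\begin{aligned}
U(p)&=-2i\omega(p-1),\\
D(p)&=p(p-1)-i\omega(1+\kappa)(2p-1)-\lambda,\\
B(p)&=p\,[\kappa(p-1)-2iK_+].
\end{aligned}\tag{3.1}
$$

Since $B(p)\neq0$ for integers $p\ge2$, the regular solution with $\chi'(r_+)=1$ is analytic in $\omega$. At $\omega=0$ it is a polynomial of degree exactly $l+1$. A second solution at $\omega=0$ is a series in decreasing powers starting at $z^{-l}$.

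To connect the horizon with infinity, put $\rho=\omega z$ and $x=1/z$, so that $\omega=\rho x$. The pair $(\chi,z\chi')$ obeys a system $z\partial_z\mathbf v=(\mathsf A_0+\mathsf A_1)\mathbf v$. In a suitable constant basis $\mathsf A_0=\mathrm{diag}(l+1,-l)$, while $\mathsf A_1(\rho,x)$ is analytic and vanishes at the origin.

We bring this system to Poincaré–Dulac normal form. The transformation $1+\mathsf G(\rho,x)$ replaces $\mathsf A_1$ by $\mathsf B_1$ if

$$
z\partial_z\mathsf G-[\mathsf A_0,\mathsf G]+\mathsf B_1=\mathsf A_1+\mathsf A_1\mathsf G-\mathsf G\mathsf B_1 .
$$

The operator acting on $\mathsf G$ on the left multiplies $\rho^jx^k$ by $j-k$ on the diagonal, and by $j-k\mp(2l+1)$ off it. We assign a monomial to $\mathsf B_1$ when this integer vanishes, and to $\mathsf G$ otherwise. All divisors then have modulus at least one. The equation is therefore a contraction on absolutely convergent series in a small polydisc.

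It follows that $\mathbf v=(1+\mathsf G)(z^{l+1}A_+,z^{-l}A_-)^T$, where

$$
\frac{d\mathbf A}{d\ln z}=\mathsf N(\omega)\mathbf A,\qquad
\mathsf N=i\omega+\begin{pmatrix}\gamma&N_{+-}\\N_{-+}&-\gamma\end{pmatrix}.\tag{3.2}
$$

The matrix $\mathsf N$ is analytic, with $N_{+-}=O(\omega^{2l+1})$. Its trace is fixed by the Wronskian, $\exp\int2iK\,dr/\Delta$. It vanishes at $\omega=0$ because the static solutions contain no logarithms.

The value of $\mathbf A$ at a fixed large $z$ is analytic in $\omega$. In the variable $\rho$, Eq. (2.6) is also analytic in $\omega$, and its exponential rates at infinity, $0$ and $2i$, do not depend on $\omega$. Hence $Y/\omega$ is a linear function of the data at a fixed small $\rho$, with analytic coefficients. Evolving between these two points with Eq. (3.2) gives

$$
Y=\omega^{-l}\,(f_+,\ \omega^{2l+1}f_-)\,e^{-L\mathsf N}\mathbf A^0,\tag{3.3}
$$

with $f_\pm$ and $\mathbf A^0$ analytic.

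At $\omega=0$ we have $A_+^0\neq0$, because the static polynomial has degree $l+1$. We also have $f_+\ne0$, because the far solution $\rho^{l+1}{}_1F_1(l;2l+2;2i\rho)$ grows linearly in $\rho$. Exponentiating $\mathsf N$ and using Eq. (2.7), we obtain

$$
n_{lm}=\omega^{2l+1}\mathcal R_{lm}(\omega)\,\Big|\cosh\delta L-\hat\gamma\,\frac{\sinh\delta L}{\delta}\Big|^{-2}.\tag{3.4}
$$

The functions $\mathcal R_{lm}$, $\hat\gamma$ and $\delta^2$ are analytic in $\omega$ and $\tilde a$, and

$$
\delta^2=\gamma^2+N_{+-}N_{-+},\qquad\hat\gamma=\gamma+O(N_{+-})+O(\omega^{2l+2}).\tag{3.5}
$$

### 3.2 Logarithmic terms

Expand $\chi$ in integer powers of $z$, with coefficients linear in $\mathbf A$. An analytic change of basis, which preserves the properties above, makes the coefficients of $z^{l+1}$ and $z^{-l}$ equal to $A_+$ and $A_-$. Eliminating the other coefficients with the recurrence (3.1) leaves

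$$
\mathbf e_\pm E_\pm(\mathsf N)+\mathbf e_\mp C_\pm(\mathsf N)=0 .\tag{3.6}
$$

Here $\mathbf e_\pm$ are unit row vectors and $E_\pm$ are the continued fractions centred on the two retained powers. The functions $C_\pm$ collect the steps between these powers. Since $C_+=O(\omega^{2l+1})$ and $\mathsf N=O(\omega)$, the entry $i\omega+\gamma$ is a root of $E_+$ up to $O(\omega^{2l+2})$.

Define

$$
w=i\omega,\quad k=i\omega\kappa,\quad X=\omega(\omega-m\tilde a),\quad\hat\lambda=\lambda+w^2+2wk .
$$

For $p=n+w$, the elements of the continued fraction are

$$
D_n=n(n-1)-k(2n-1)-\hat\lambda,\qquad T_n\equiv U(p)B(p+1)=-2[(n+w)^2-1](kn+X).
$$

With $\nu=l+\gamma$ and $n=\nu+1$, the condition $E_+=0$ reads

$$
D_n-\frac{T_n}{\tilde D_{n+1}}-\frac{T_{n-1}}{\tilde D_{n-1}}=0,
$$

where a tilde means that the fraction is continued away from $n$. To first order in $\omega$, the terms in $k$ cancel and

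$$
\lambda=\nu(\nu+1)+X\Big[1+\frac1{\nu(\nu+1)}\Big]+O(\omega^2).\tag{3.7}
$$

Comparison with Eq. (2.3) gives $\gamma=O(\omega^2)$ for every $l$. *Each power of $L$ in Eq. (3.4) therefore costs at least two powers of $\omega$.*

For the dipole we need $\gamma$ to third order. Put $P_\pm=2k\pm X$. Solving order by order at $\nu=1$ gives

$$
\begin{aligned}
\tilde D_1&=D_1-T_0/D_0=-2-\tfrac12P_++O(\omega^2),\\
\tilde D_4&=D_4-T_4/\tilde D_5=10-\tfrac16P_-+O(\omega^2),\\
\tilde D_3&=D_3-T_3/\tilde D_4=4-\tfrac1{10}P_-+\tfrac25w(4k+3X)+\tfrac1{1200}P_-(6k-13X)+O(\omega^3),\\
\hat\lambda&=2+\tfrac32X+2wk+\tfrac3{80}P_+P_-\big(1+\tfrac1{12}X\big)-\tfrac12w^2X+O(\omega^4).
\end{aligned}
$$

We restore $\gamma$ using the $\nu$-derivative of Eq. (3.7). With $Z=\omega^2\kappa^2$, this yields

$$
\begin{gathered}
\lambda=\Lambda(X,Z)+\omega^2\big(1+\tfrac12X\big)+\big(3-\tfrac34X\big)\gamma+O(\omega^4),\\
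\Lambda(X,Z)=2+\tfrac32X-\tfrac3{80}(4Z+X^2)\big(1+\tfrac1{12}X\big).
\end{gathered}
$$

Equation (2.4) states that $\lambda=\Lambda(X-\omega^2,Z-\omega^2)+O(\omega^4)$. Subtracting the two expressions gives $(3-\frac34X)\gamma=-\omega^2(\frac{47}{20}+\frac{33}{80}X)+O(\omega^4)$, so that

$$
\gamma=-\tfrac{47}{60}\omega^2+\tfrac13m\tilde a\,\omega^3+O(\omega^4).\tag{3.8}
$$

The first term agrees with the known shift of the angular momentum [13].

The off-diagonal entries also contribute for $l=1$. To leading order in $\omega$ and in the argument $\sigma$, the slopes of $E_\pm$ are $\pm3$, and

$$
\begin{aligned}
C_+(\sigma)&\simeq\tfrac14U(\sigma+1)U(\sigma)U(\sigma-1)\simeq4i\omega^3\sigma,\\
C_-(\sigma)&\simeq\tfrac14B(\sigma)B(\sigma+1)B(\sigma+2)\simeq-\tfrac i2m\tilde a\,\sigma .
\end{aligned}
$$

The last step uses $m(\kappa^2+m^2\tilde a^2)=m$ for $|m|\le1$. Equation (3.6) then gives

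$$
N_{+-}=\tfrac43\omega^4+O(\omega^5),\qquad N_{-+}=\tfrac16m\tilde a\,\omega+O(\omega^2).
$$

To the orders needed, the last factor of Eq. (3.4) is $1+2\gamma L+(2\gamma^2-N_{+-}N_{-+})L^2$. Explicitly, it equals

$$
1-\tfrac{47}{30}\omega^2L\Big[1-\tfrac{20}{47}m\tilde a\omega+O(\omega^2)\Big]+\tfrac12\big(\tfrac{47}{30}\big)^2\omega^4L^2\Big[1-\tfrac{2280}{2209}m\tilde a\omega+O(\omega^2)\Big]+O(\omega^6L^3).\tag{3.9}
$$

### 3.3 Dipole amplitude

We now compute $\mathcal R_{1m}$ to first order in $\omega$. The convergent expansion of Section 3.1 allows us to match the near and far solutions term by term. Put $y=r-\frac12$ and $b=im\tilde a$.

*Near zone.* Equation (2.6) is $(\mathcal H+\omega\mathcal P)\chi=O(\omega^2)$, with

$$
\mathcal H=\Delta\partial_y^2+(b-i\omega-2i\omega y)\partial_y+i\omega-2,\qquad\mathcal P=-2i\Delta\partial_y+2iy-\tfrac32ib .
$$

The regular solution of $\mathcal H\phi=0$ is proportional to ${}_2F_1(-p_+,-p_-;-i\omega-i\tau;-z/\kappa)$. Its exponents are $p_+=2+i\omega$ and $p_-=-1+i\omega$, up to $O(\omega^2)$. Normalizing $\phi\simeq y^{p_+}$ at large $y$, the connection formula gives

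$$
|\phi'(r_+)|=\kappa\,\Big|\frac{\Gamma(2-i\tau)}{\Gamma(1-i\omega-i\tau)}\Big|\,[1+O(\omega^2)].
$$

At $\omega=0$ we have $\phi=\Delta+by+b^2/2$. Direct substitution then shows that

$$
\chi=\phi+i\omega\big(\tfrac12y\Delta-\tfrac14b^2y-\tfrac12b^3+\tfrac38b\kappa^2\big)+O(\omega^2).
$$

The correction has no $y^2$ term. It multiplies $|\chi'(r_+)|^2$ by $1+\frac12m\tilde a\omega$.

*Far zone.* With $\rho=\omega y$, the equation is

$$
\rho^2\chi''-2i(\rho^2+\omega\rho)\chi'+(2i\rho+i\omega-2)\chi=-b\omega\big(\chi'-\tfrac32i\chi\big)+O(\omega^2).
$$

The left side annihilates $\psi=\rho^{p_+}{}_1F_1(p_+-1;2p_+-2i\omega;2i\rho)$. Substitution shows that the first-order solution is

$$
\chi=\omega^{-p_+}\Big[\psi+b\omega\Big(\frac{\psi'}4+\frac{\psi}{2\rho}-\frac{5i}8\psi\Big)\Big].
$$

The constant $5i/8$ is fixed by requiring that the correction again has no $y^2$ term. The large-$\rho$ limit gives

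$$
|Y|^2=\frac{9e^{-\pi\omega}}{4\omega^2}\big[1+\tfrac54m\tilde a\omega+O(\omega^2L)\big].
$$

Finally, $4/\lambda^2=1+\frac32m\tilde a\omega+O(\omega^2)$. Combining these factors in Eqs. (2.7) and (2.1), we find

$$
\mathcal R_{1m}=\tfrac29\kappa^3G(\tau)\big[1+\tfrac34m\tilde a\omega+O(\omega^2)\big],\qquad G(\tau)=\frac{\tau(1+\tau^2)}{e^{2\pi\tau}-1}.\tag{3.10}
$$

The leading term reproduces the low-frequency absorption probability given in Ref. [2].

### 3.4 High multipoles

To control the infinite sum in Eq. (2.1), we show that

$$
|\Gamma_{lm}|\le(C\omega)^{l/4}\tag{3.11}
$$

for small $\omega$, uniformly in $l\ge4$ and $m$. In this subsection $C$ denotes constants that depend only on $\tilde a$. For small $\omega$ we have $\omega/2\le|K_+|\le l$, and the min-max principle gives $l^2\le\lambda\le2l^2$.

Let $\zeta=\lambda-2i\omega r$ and $\xi=\Delta\chi''=2iK\chi'+\zeta\chi$. Then

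$$
\xi'=2iK\xi/\Delta+\bar\zeta\chi'-2i\omega\chi .\tag{3.12}
$$

Differentiation shows that $\mathcal B^2=|\zeta|^2-4\omega K$ is constant, and so is

$$
Q=\frac{|\chi|^2-|\xi|^2/\mathcal B^2}{K}=-\frac4{\mathcal B^2}\Big[K|\chi'|^2+\mathrm{Im}(\zeta\chi\bar\chi')+\omega|\chi|^2\Big].\tag{3.13}
$$

Evaluating at the horizon gives $Q=\Gamma_{lm}|Y|^2/\omega$. With $\chi'(r_+)=1$, it also gives $|Q|\ge\omega/Cl^4$. We treat three regions separately.

*For $r\le4$,* Eq. (3.12) gives $|\xi|'\le Cl^2(|\chi|+|\chi'|)$. Moreover $\xi(r_+)=0$ and $|\chi''|\le|\xi|/\kappa z$. Iterating these inequalities yields $|\chi(4)|\le C\sum_j(Cl^2)^j/j!^2\le C^l$.

*For $r\ge r_1=l/4\omega$,* we have $K\ge\omega r^2/2$. Put $v_1=|\chi|/\sqrt K$ and $v_2=|\xi|/(\mathcal B\sqrt K)$. Eliminating $\chi'$ gives $|v_{1,2}'|\le\mathcal Bv_{2,1}/2K$. At infinity, $v_1^2=Q/\Gamma_{lm}$ and $v_2^2=v_1^2-Q$. Since $\int_{r_1}^\infty\mathcal B\,dr/2K\le Cl$, Grönwall's inequality gives

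$$
|\chi(r_1)|^2\le C^l\omega^{-1}|Q|\big(1+|\Gamma_{lm}|^{-1}\big).
$$

*For $4\le r\le r_1$,* removing the phase $e^{i\int K\,dr/\Delta}$ from $\chi$ gives

$$
|\chi|''\ge\Big(\frac\lambda\Delta-\frac{K^2}{\Delta^2}\Big)|\chi|\ge\frac{l^2}{2r^2}|\chi|,
$$

because $\frac34r^2\le\Delta\le r^2$ and $|K|\le0.4\,lr$. The maximum principle then implies

$$
|\chi(r)|\le|\chi(4)|\,(4/r)^{l/2}+|\chi(r_1)|\,(r/r_1)^{l/2}.
$$

On a unit interval at $r=\omega^{-1/2}$, both ratios are at most $4\omega^{1/2}$, and Eq. (2.6) bounds $|\chi'|$ by $Cl^2\sup|\chi|$. Evaluating Eq. (3.13) there and dividing by $|Q|$ gives

$$
1\le(C\omega)^{l/2}\omega^{-1}\big(1+|\Gamma_{lm}|^{-1}\big),
$$

which proves Eq. (3.11).

The thermal denominator in Eq. (2.1) has modulus at least $\omega/C$. Elliptic regularity on the sphere gives $S_{lm}^2\le Cl^4$. The modes with $l\ge40$ therefore contribute $O(\omega^9)$ in total.

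### 3.5 Spectrum along the line of sight

We now restore $M$ and consider the total flux $I=I_P+I_S$. Let $I_5$, $I_6$, $I_7$ and $I_8$ be the coefficients of

$$
\omega^5\ln\omega,\qquad\omega^6\ln\omega,\qquad\omega^7\ln^2\omega,\qquad\omega^8\ln^2\omega
$$

in its low-energy expansion. Each is the highest logarithm at its order, so the scale inside the logarithm does not affect it.

Secondary photons do not contribute to these coefficients, by Eq. (2.8). Neither do the modes with $l\ge2$, whose logarithms start at $\omega^7\ln\omega$ and $\omega^9\ln^2\omega$. Only the dipole remains.

With $\epsilon=2M\omega$, define

$$
g_m(\epsilon)=s_m\,\kappa^3\,G\Big(\frac{\epsilon-m\tilde a}\kappa\Big)\Big[1+\frac{\tilde a\epsilon}2(m+u)\Big].
$$

By Eqs. (2.5) and (3.10), mode $m$ contributes $\epsilon^3/24\pi^2d^2$ times the part of $g_m+O(\epsilon^2)$ even in $u$, times the factor (3.9). For $t=\tilde a/\kappa$ we have

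$$
\begin{gathered}
\kappa^3G(\mp t)=\tfrac12\tilde a(\coth\pi t\pm1),\qquad\kappa^2[G'(t)+G'(-t)]=-1-2\tilde a^2,\\
G(0)=\frac1{2\pi},\qquad G'(0)=-\frac12 .
\end{gathered}
$$

The even parts of $\sum_mg_m(0)$, $\sum_mg_m'(0)$ and $\tilde a\sum_mm\,g_m(0)$ are therefore

$$
\begin{aligned}
W_0&=(1+u^2)\,\tilde a\coth\frac{\pi\tilde a}\kappa+(1-u^2)\frac{\kappa^3}\pi,\\
W_1&=-2-\tfrac12\tilde a^2(1+3u^2),\\
W_2&=\tilde a^2(1+u^2).
\end{aligned}\tag{3.14}
$$

Writing $\mathcal N=-47(2M)^5/720\pi^2d^2$, we obtain

$$
\begin{aligned}
I_5&=\mathcal NW_0,&I_6&=2M\mathcal N\big(W_1-\tfrac{20}{47}W_2\big),\\
I_7&=-\tfrac{47}{15}M^2\mathcal NW_0,\qquad&I_8&=-\tfrac{94}{15}M^3\mathcal N\big(W_1-\tfrac{2280}{2209}W_2\big).
\end{aligned}\tag{3.15}
$$

These expressions are exact in the spin and the inclination.

## 4 PBH mass and spin determination

### 4.1 Arbitrary mass, spin and inclination

Since $W_0>0$, Eq. (3.15) gives the mass directly:

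$$
M^2=-\frac{15}{47}\,\frac{I_7}{I_5}.\tag{4.1}
$$

It also gives two ratios that depend on neither mass nor distance:

$$
\beta\equiv\frac{W_2}{W_0}=\frac{2209}{2680M}\Big(\frac{I_6}{I_5}-\frac{I_8}{I_7}\Big),\qquad\alpha\equiv\frac{W_1}{W_0}=\frac{I_6}{2MI_5}+\frac{20}{47}\beta .\tag{4.2}
$$

The PBH is non-rotating if and only if $\beta=0$. Otherwise define $R=-\alpha/\beta-\frac32$. The identity $W_1=-2+\tilde a^2-\frac32W_2$ gives

$$
1+\cos^2\theta=\frac{2-\tilde a^2}{R\,\tilde a^2}.\tag{4.3}
$$

Eliminating $\theta$ from $W_0/W_2$ leaves a single equation for the spin:

$$
H(\tilde a)\equiv\frac1{\tilde a}\coth\frac{\pi\tilde a}\kappa+\frac{\kappa^3}\pi\Big(\frac{2R}{2-\tilde a^2}-\frac1{\tilde a^2}\Big)=\frac1\beta .\tag{4.4}
$$

By Eq. (4.3), the admissible spins form the interval $2/(1+2R)\le\tilde a^2\le2/(1+R)$, with $\tilde a<1$. We now show that $H$ is strictly decreasing on it.

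With $x=\pi\tilde a/\kappa$, differentiation at fixed $R$ gives

$$
\frac{\pi\tilde a^3}\kappa H'=2-x\coth x-\frac{x^2}{\kappa^2\sinh^2x}+\tilde a^2-\frac{2R\tilde a^4(4-\tilde a^2)}{(2-\tilde a^2)^2}.
$$

The first three terms have a negative sum. This follows from $\kappa\le1$ and the hyperbolic Wilker inequality,

$$
x^2+x\sinh x\cosh x-2\sinh^2x=\sum_{j\ge3}\Big(\frac j2-1\Big)\frac{(2x)^{2j}}{(2j)!}>0 .
$$

On the admissible interval $2R\tilde a^2\ge2-\tilde a^2$, so the last term is at most $-2\tilde a^2$. Hence

$$
H'(\tilde a)<-\frac\kappa{\pi\tilde a}<0 .\tag{4.5}
$$

The true spin is thus the only admissible root of Eq. (4.4). Equation (4.3) then gives $|\cos\theta|$, and $I_5$ gives $d$. The secondary flux entered only through Eq. (2.8), so this proves **(A)**. The remaining ambiguity $\theta\leftrightarrow\pi-\theta$ is an exact symmetry of the intensity.

For the next subsection we use the parameters

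$$
\mathbf p=(M,\ \tilde a^2,\ \tilde a^2\cos^2\theta,\ d).
$$

The map $\mathbf p\mapsto(I_5,I_6,I_7,I_8)$ is injective, and its Jacobian never vanishes. For $\tilde a>0$ this follows from Eq. (4.5), which makes the inverse smooth. At $\tilde a=0$ it follows from the expansions

$$
\beta=\frac\pi2\tilde a^2(1+u^2)+O(\tilde a^4),\qquad-\frac\alpha\pi=1+\tilde a^2+\Big(\frac14-\frac{\pi^2}6\Big)\tilde a^2(1+u^2)+O(\tilde a^4).
$$

### 4.2 Finite energy band and resolution

In practice one would fit templates $I_{\mathbf p}$ to binned counts, for instance around the primary peak. We let $M$ and $d$ range over closed positive intervals, with $0\le\tilde a\le\tilde a_{\max}<1$ and $\theta$ arbitrary. The domain of $\mathbf p$ is then compact and convex. As in any numerical implementation, the templates are cut off at some finite multipole and some finite energy.

The primary template is continuously differentiable in $\mathbf p$. For $\tilde a>0$ this follows from Eqs. (2.2) and (2.6), since $Y\neq0$. Near $\tilde a=0$, each complete multiplet depends analytically on the spin vector. Rotations about the line of sight and reflection symmetry reduce this to a dependence on $\tilde a^2$ and $\tilde a^2u^2$.

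We assume the same differentiability for the secondary template. We also assume that $\omega I_S$ and its $\mathbf p$-derivatives are bounded and satisfy Eq. (2.8).

Let the detector response be Gaussian in $s=\ln E$, with any known width $\sigma_E>0$. The observed flux per unit $s$ is

$$
\hat I_{\mathbf p}(s)=\int d\omega\,I_{\mathbf p}(\omega)\,\frac{e^{-(s-\ln\omega)^2/2\sigma_E^2}}{\sqrt{2\pi}\,\sigma_E}.
$$

Divide any finite band in $s$ into equal bins, with fluxes $\mu_j(\mathbf p)$. We claim that there is a constant $C$ such that, for all sufficiently fine binnings,

$$
|\mathbf p-\mathbf p'|\le C\sum_j|\mu_j(\mathbf p)-\mu_j(\mathbf p')|\qquad\text{for all }\mathbf p,\mathbf p'.\tag{4.6}
$$

Suppose this fails. Then there are ever finer binnings and pairs $\mathbf p_i\ne\mathbf p_i'$ for which the sum, divided by $|\mathbf p_i-\mathbf p'_i|$, tends to zero. Pass to a subsequence on which $\mathbf p_i\to\mathbf p$, $\mathbf p'_i\to\mathbf p'$, and the unit vectors along $\mathbf p_i-\mathbf p'_i$ tend to some $\mathbf n$.

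The functions $(\hat I_{\mathbf p_i}-\hat I_{\mathbf p'_i})/|\mathbf p_i-\mathbf p'_i|$ then converge uniformly on the band. Their limit is the smeared form $\hat f$ of

$$
f=\frac{I_{\mathbf p}-I_{\mathbf p'}}{|\mathbf p-\mathbf p'|}\quad(\mathbf p\ne\mathbf p'),\qquad f=\mathbf n\cdot\nabla I_{\mathbf p}\quad(\mathbf p=\mathbf p').
$$

The normalized binned sums converge to $\int|\hat f|\,ds$, so $\hat f$ vanishes on the band. The Gaussian convolution of a bounded function is entire, so $\hat f$ vanishes everywhere. This convolution is also injective, so $f=0$.

In particular, the four logarithmic coefficients of $f$ vanish. For $\mathbf p\neq\mathbf p'$ this contradicts the injectivity shown in Section 4.1. For $\mathbf p=\mathbf p'$ it contradicts the non-vanishing Jacobian. This proves Eq. (4.6).

Now let $\hat{\mathbf p}$ minimize $\sum_j|\mu_j^{\rm obs}-\mu_j(\hat{\mathbf p})|$. Equation (4.6) and the triangle inequality give

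$$
|\hat{\mathbf p}-\mathbf p|\le2C\sum_j|\mu_j^{\rm obs}-\mu_j(\mathbf p)|=O(N^{-1/2})+O(\eta).\tag{4.7}
$$

The first term is the Poisson error for $N$ photons. The second is present if the templates have a relative error $\eta$ in the band. This proves **(B)**. No valley or second peak has to be visible, and the templates need to be accurate only in the observed band.

### 4.3 Low spin regime

Under the assumptions of Section 4.2, $\hat I$ differs from its Schwarzschild value by a relative amount $O(\tilde a^2)$. The Kullback–Leibler divergence between the two Poisson samples is then $O(N\tilde a^4)$. By Pinsker's inequality, no test can separate them when $N\tilde a^4\to0$. This applies to any helicity-blind analysis, including one based on spectral features. Conversely, Eq. (4.7) shows that the fit succeeds once $N\tilde a^4$ is large enough.

Helicity changes this scaling. The part of $\sum_mg_m(0)$ odd in $u$ is $2\tilde au$, so the coefficient of $\omega^5\ln\omega$ in the total net helicity flux is

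$$
V_5=2\mathcal N\,\tilde a\cos\theta .\tag{4.8}
$$

This fixes the sign of $\cos\theta$, and it is linear in the spin.

Take templates for each helicity, with the same regularity in $\tilde a$. If $\cos\theta\neq0$, the argument of Section 4.2 shows that the term of first order in $\tilde a$ cannot vanish throughout any band. Some bin therefore has a helicity asymmetry linear in $\tilde a$. Its statistical error is $O(N^{-1/2})$, so $N\sim\tilde a^{-2}$ photons suffice. Fewer do not, since the divergence is now $O(N\tilde a^2)$. This proves **(C)**.

The signal is also insensitive to the main secondary component. A $\pi^0$ or $\eta$ meson yields both photon helicities with equal probability, and helicity is Lorentz invariant. Their two-photon decays thus contribute nothing to $V$. More generally, if CP violation is neglected, a non-rotating PBH has $V=0$ whatever its secondary emission. Errors in the secondary yields can affect the calibration, but they cannot imitate a spin.

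We can estimate the size of the primary signal without a low-energy approximation. To first order in the spin, Eq. (2.6) involves $m$ and $\tilde a$ only through their product, so $n_{1m}=n^{(0)}+m\tilde a\,n^{(1)}$. Equation (2.5) gives

$$
\sum_mm\,S_{1m}^2\simeq\frac{3u}{4\pi},\qquad\sum_mS_{1m}^2\simeq\frac3{4\pi}\Big(1+\frac{cu}2\Big).
$$

Let $\dot E_1$ and $\dot J_1$ be the rates at which dipole photons remove energy and angular momentum. Integrating Eq. (2.1) over energy yields the sum rule

$$
4\pi d^2\int V_{l=1}\,d\omega=\Big(\frac32\dot J_1+\frac a2\dot E_1\Big)\cos\theta+O(\tilde a^3).\tag{4.9}
$$

At small spin, Page's photon rates [2, 3] are

$$
\dot N\simeq\frac{1.48\times10^{-4}}M,\qquad\dot E\simeq\frac{3.36\times10^{-5}}{M^2},\qquad\dot J\simeq\frac{4.8\times10^{-4}\,\tilde a}M .
$$

About 99% of these photons are in the dipole. Assigning the rates entirely to it, we estimate the circular polarization of the primary photons as

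$$
\Pi\simeq5\,\tilde a\cos\theta .\tag{4.10}
$$

An ideal polarimeter needs about $9/\Pi^2$ primary photons for a $3\sigma$ detection. This is roughly 150 photons for $\tilde a=0.1$ at $\theta=60^\circ$, and 4000 for $\tilde a=0.02$. Both spins lie below the value $\tilde a\simeq0.2$ quoted in Ref. [6].

These numbers neglect the polarization of FSR and radiative decays. For a real instrument they must be divided by the primary fraction of the sample and by the square of the analyzing power.

## 5 Conclusion

We have shown that one unpolarized photon spectrum determines the mass, spin and distance of a Kerr PBH, together with its inclination up to a reflection. Equations (4.1)–(4.4) hold for every mass, every subextremal spin and every line of sight. They cover the pion-contaminated range in which Ref. [6] obtained only bounds, the spins between the ranges of Refs. [6] and [7], and the polar directions excluded in Ref. [7]. A fit in any band inherits this uniqueness and converges at the usual statistical rate, with no threshold in energy resolution. Circular polarization reduces the number of photons needed at small spin from $\tilde a^{-4}$ to $\tilde a^{-2}$.

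These results have three limitations. First, we have proved that the constant in Eq. (4.6) is finite, but we have not computed it. It will be large for a narrow band, poor resolution or a band far from the primary peak. We therefore give no error forecast for a particular telescope.

Second, the proofs concern the standard emission model. Bremsstrahlung dominates at low energies [18], and its curved-space [19] and higher-order corrections need not obey Eq. (2.8). Such corrections would spoil a direct use of Eqs. (4.1)–(4.4). They affect a fit only through their size in the observed band, as the term $O(\eta)$ in Eq. (4.7).

Third, Section 4.3 calls for circular polarimetry, which to our knowledge no gamma-ray telescope offers at these energies. Results (A) and (B) do not need it. The polarization of tens of percent expected at axiverse spins would, however, justify attempting it if a nearby PBH were found.
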